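\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}^P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Realisation of path homology\\ by undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Path homology does not satisfy a universal coefficient theorem, so the path homology of a digraph is best regarded as a sequence of functors of the coefficient ring. In this paper we determine exactly which sequences occur in dimensions at least $20$. The answer is given in terms of weighted finite automata, and it is the same for finite digraphs as for finite undirected graphs.

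In particular, every finite digraph has the same path homology as some finite undirected graph. This holds in all dimensions over the integers or over a given field, and in dimensions at least $20$ over all rings at once.

As applications we show that the path Euler characteristics of a single finite graph, taken over fields of all characteristics, can be any limit computable function of the characteristic and nothing else. We also classify the sets of characteristics in which a finite graph is acyclic, and prove that acyclicity of undirected graphs is undecidable.
\end{abstract}

\tableofcontents

\section{Introduction}

The path homology $H^P_*(G;R)$ of a digraph $G$ was introduced by Grigor'yan, Lin, Muranov and Yau \cite{GLMY1,GLMY2}. Its chain modules $\Omega_n(G;R)$ are solution spaces of linear equations, and much work has gone into describing them. Grigor'yan \cite{Gri} found a basis of $\Omega_3$ for digraphs without double edges or multisquares, and Fu and Ivanov \cite{FI} found bases in all dimensions for digraphs without multisquares. Burfitt and Cutler \cite{BC} constructed generators over prime fields of positive characteristic for arbitrary digraphs. Further results on $\Omega_3$ appear in \cite{BC2,LS}.

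One outcome of this work is that path homology need not behave like the homology of a space. Fu and Ivanov gave a digraph whose Euler characteristics over $\mathbb{Q}$ and $\Z_2$ differ, and Burfitt and Cutler gave such a digraph for every prime. Partial universal coefficient theorems were then obtained in \cite{BC2}. These examples have no directed cycles. Their chain complexes are therefore of finite rank, and each of them has only finitely many exceptional primes.

Two questions are left open by these results. The first is to say what the path homology of a finite digraph can be, and how it can depend on the coefficients. The second is whether directions are responsible for the unusual behaviour. An undirected graph is treated as a digraph in which every edge runs both ways, and this is the setting for the comparison with cubical homology \cite{BGJW} and for the vanishing theorems under curvature bounds \cite{KMY,BLY}. Directed examples do not transfer to it in any evident way. Once an edge may be crossed backwards, there are non-zero chains in every dimension, and the chain complex acquires an involution which reverses paths.

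We answer both questions. Call a sequence of integer matrices, with rows and columns indexed by words, \emph{finite-state} if its entries are computed by a weighted finite automaton. A \emph{finite-state family} is a sequence of functors $Z/(Z_1+Z_2)$, where $Z$ and $Z_1,Z_2\subseteq Z$ are the solution spaces of systems of such matrices (Definition~\ref{def:family}). Our central result is the following.

\begin{theorem}[Theorem~\ref{thm:main} and Lemma~\ref{lem:converse}]\label{thm:A}
Let $(F_n)_{n\geq 20}$ be functors assigning an $R$-module to each commutative ring $R$. The following are equivalent, all isomorphisms being natural in $R$.
\begin{enumerate}
\item There is a finite digraph $G$ with $H^P_n(G;R)\cong F_n(R)$ for all $n\geq 20$.
\item There is a finite undirected graph $X$ with $H^P_n(X;R)\cong F_n(R)$ for all $n\geq 20$.
\item The $F_n$ are the terms with $n\geq20$ of a finite-state family.
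\end{enumerate}
\end{theorem}

For a fixed choice of coefficients the low dimensions can be filled in.

\begin{theorem}[Corollary~\ref{cor:all}]
Let $R$ be $\Z$ or a field. For every finite digraph $G$ there is a finite undirected graph $X$ with $H^P_n(X;R)\cong H^P_n(G;R)$ for all $n\geq0$.
\end{theorem}

Theorem~\ref{thm:A} reduces the construction of examples to the writing of programs. It gives the following complete form of the results of \cite{FI,BC} on Euler characteristics. A function is \emph{limit computable} if it is the pointwise limit of a uniformly computable sequence of functions.

\begin{theorem}[Theorem~\ref{thm:euler}]
Let $f$ be an integer valued function on the set consisting of $0$ and the primes. There is a finite graph $X$ with $\chi^K(X)=f(\operatorname{char}K)$ for every field $K$ if and only if $f$ is limit computable. The same holds for digraphs.
\end{theorem}

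For instance, there is one finite graph whose Euler characteristic over $\Z_p$ equals $p$ for every prime $p$. There is also a finite graph which is acyclic over $\Z$ and over no finite field (Example~\ref{ex:all}). In Section~\ref{sec:acyclic} we determine the sets of characteristics in which a finite graph can be acyclic. We also show that no algorithm decides whether a finite graph is acyclic, or whether its path homology vanishes in all large dimensions.

The main construction is in Section~\ref{sec:rectify}. Given a suitable digraph with a source and a sink, we arrange copies of it in a ring, in the manner of Grigor'yan's trapezohedra, and forget all directions. A path between the two poles of the resulting graph must use a special edge, which the chain equations allow us to slide along the path. Sliding it into a step taken against the original direction forces the coefficient of the path to vanish. The undirected graph thus retains the directed chains between the poles. All other chains are removed with the mapping cones of Section~\ref{sec:cones}. In Section~\ref{sec:realise} we show that the retained chains can be the solutions of any finite-state system.

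Several ingredients have earlier sources. We use the presentation of path cochains due to Ivanov and Mukoseev \cite{IM}, coverings of the kind studied in \cite{DIMZ}, and Sch\"utzenberger's weighted automata \cite{Sch}. Face posets of triangulations were used to produce torsion in magnitude homology in \cite{KY,SS}. The encoding of computations in finitely presented graded algebras is in the spirit of Anick \cite{Ani}.

We have not tried to optimise the number $20$. We do not know whether the equivalence of (1) and (2) in Theorem~\ref{thm:A} extends to all dimensions, and we make no claim about cup products.

\section{Background}

Throughout the paper digraphs are finite and have no loops, and $R$ is a commutative ring with unit. A \emph{graph} is a digraph whose edge relation is symmetric. Every isomorphism we construct is natural in $R$, and we often omit $R$ from the notation.

\subsection{Path homology}

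An \emph{$n$-path} in $G$ is a sequence $z_0z_1\cdots z_n$ of vertices with $z_{i-1}\to z_i$ for each $i$. Vertices may repeat. The differential of a sequence is
\[
\partial(z_0\cdots z_n)=\sum_{i=0}^n(-1)^i z_0\cdots\hat z_i\cdots z_n,
\]
where sequences with two equal consecutive entries are set to zero. The module $\Omega_n(G;R)$ consists of the linear combinations of $n$-paths whose differential is a linear combination of paths. The homology of this complex is $H^P_*(G;R)$, and $\rH_*$ denotes reduced homology. We call $G$ \emph{acyclic over $R$} if $\rH_*(G;R)=0$.

A \emph{map} of graphs sends adjacent vertices to adjacent or equal vertices, and it induces a chain map. We use homotopy invariance in the following form \cite[Theorem 3.3]{GLMY2}, \cite[\S3]{BGJW}. If $f,g\colon X\to Y$ are maps of graphs such that $f(x)$ and $g(x)$ are equal or adjacent for every $x$, then $f$ and $g$ induce the same map on path homology.

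\subsection{Relations between paths}

Let $z_0\cdots z_n$ be a path and $0<i<n$. Suppose that $z_{i-1}\neq z_{i+1}$ and that there is no edge $z_{i-1}\to z_{i+1}$. We then have the \emph{relation}
\begin{equation}\label{eq:rel}
\sum_{z\,:\;z_{i-1}\to z\to z_{i+1}} z_0\cdots z_{i-1}\,z\,z_{i+1}\cdots z_n\equiv 0 .
\end{equation}
By \cite[Lemma 3.1]{BC}, a function from $n$-paths to $R$ belongs to $\Omega_n(G;R)$ exactly when its linear extension vanishes on all relations. Compare \cite[Theorem 5.4]{IM}.

We write $\equiv$ for congruence of integer combinations of paths modulo the relations, and call a path \emph{null} if it is congruent to $0$. A null path has coefficient zero in every chain. Congruences are preserved by concatenation and, in a graph, by reversal. Relations do not alter the ends of a path, so
\[
\Omega_n(G)=\bigoplus_{p,q\in V_G}\Omega_n^{p,q}(G),
\]
where $\Omega_n^{p,q}(G)$ consists of the chains supported on paths from $p$ to $q$.

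Two cases of \eqref{eq:rel} occur constantly. If the sum has one term, we call $z_{i-1}z_iz_{i+1}$ \emph{thin}, as in \cite{FI}, and every path containing it is null. If the sum has two terms, we may exchange one for the other at the cost of a sign.

A chain of a graph $X$ which is supported in a subgraph $A$ is a chain of $A$, provided that $A$ is induced or that $X$ is bipartite. Indeed, in both cases the relations of $A$ are restrictions of those of $X$.

\subsection{Finite-state families}

\begin{definition}
Let $\Sigma$ be a finite alphabet. A \emph{finite-state matrix} over $\Sigma$ is a sequence $A=(A_n)_{n\geq1}$ of integer matrices, with the rows and columns of $A_n$ indexed by $\Sigma^n$, of the form
\[
A_n(y,x)=\alpha\,\Phi(y_1,x_1)\cdots\Phi(y_n,x_n)\,\beta .
\]
Here the $\Phi(y_i,x_i)$ are square integer matrices indexed by a finite set $Q$ of \emph{states}, $\alpha$ is an integer row vector, and $\beta$ is an integer column vector.
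\end{definition}

These are the recognisable series of \cite{Sch} over $\Sigma\times\Sigma$. Direct sums and tensor products of the matrices $\Phi$ show that they are closed under linear combinations, matrix products and entrywise products. They may be extended by zero to a larger alphabet. If a finite automaton reading $y$ and $x$ in parallel recognises a relation between words, then the indicator matrix of that relation is finite-state.

For a finite set $\cA$ of finite-state matrices over $\Sigma$, put
\[
Z_n(\cA;R)=\Big\{c\colon\Sigma^n\to R\;\Big|\;\sum_xA_n(y,x)c(x)=0\text{ for all }A\in\cA,\ y\in\Sigma^n\Big\}.
\]
We usually specify $\cA$ by listing these equations.

\begin{definition}\label{def:family}
A \emph{finite-state family} is a sequence of functors isomorphic to
\[
F_n(R)=Z_n(\cA;R)\big/\big(Z_n(\cA_1;R)+Z_n(\cA_2;R)\big),\qquad n\geq1,
\]
where $\cA_1$ and $\cA_2$ are finite sets of finite-state matrices, both containing $\cA$.
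\end{definition}

\begin{lemma}\label{lem:reindex}
If $F$ is a finite-state family, $k\geq1$ and $r\geq0$, then $(F_{km+r})_{m\geq1}$ is a finite-state family.
\end{lemma}

\begin{proof}
Cut a word of length $km+r$ into a block of length $k+r$ followed by $m-1$ blocks of length $k$. This gives a word of length $m$ over the disjoint union $\Sigma^{k+r}\sqcup\Sigma^k$, and the words so obtained form a regular language $L$. Multiply the matrices $\Phi$ within each block and restrict rows and columns to $L$. Finally, add the equations $c(x)=0$ for $x\notin L$.
\end{proof}

\begin{lemma}\label{lem:converse}
For every digraph $G$, the functors $H^P_n(G;-)$, $n\geq1$, form a finite-state family.
\end{lemma}

\begin{proof}
Take as alphabet two copies of $V_G$ and a padding symbol. On words of length $n+2$ we store a pair $(x,y)$. Here $x$ is a function on sequences of $n+1$ vertices, written in the first copy and padded, and $y$ is a function on sequences of $n+2$ vertices, written in the second copy. All other coordinates are required to vanish.

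The paths of $G$ form a regular language, as do the sequences without consecutive repetitions. The matrix of $\partial$ is finite-state: an automaton chooses the position to be deleted, remembering a sign before that position and one letter after it. So we may let $\cA$ express that $x$ is a cycle in $\Omega_n(G)$ and that $y\in\Omega_{n+1}(G)$. Obtain $\cA_1$ by adding the equation $x=0$, and $\cA_2$ by adding $x=\partial y$. The resulting quotient in length $n+2$ is $H^P_n(G;R)$. Now apply Lemma~\ref{lem:reindex}.
\end{proof}

\section{Mapping cones of immersions}\label{sec:cones}

Throughout this section all digraphs are graphs. An \emph{immersion} $f\colon K\to X$ is a map which sends edges to edges and is injective on the set of neighbours of each vertex. The inclusion of any subgraph is an immersion. Cones similar to the following appear in \cite{Lut}, and excision theorems for other classes of maps are proved in \cite{CDK,HR,LRW}.

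\begin{definition}
The \emph{cone} $C(f)$ of an immersion $f\colon K\to X$ is the disjoint union of $X$, two copies $K_1,K_2$ of $K$, and a vertex $*$. For each vertex $k$ of $K$, with copies $k_1$ and $k_2$, we add the three edges of the path $f(k)\,k_1\,k_2\,*$. When $f$ is an inclusion we write $C(X,K)$.
\end{definition}

\begin{proposition}\label{prop:cone}
The complex $\Omega_*(C(f))/\Omega_*(*)$ is joined to the algebraic mapping cone of $f_\#\colon\Omega_*(K)\to\Omega_*(X)$ by a zigzag of quasi-isomorphisms. The zigzag is natural with respect to restriction of $f$ to subgraphs.
\end{proposition}

\begin{proof}
Let $U=C(f)\setminus\{*\}$ and $W=C(f)\setminus X$ be the induced subgraphs. We first show that
\begin{equation}\label{eq:MV}
\Omega_*(C(f))=\Omega_*(U)+\Omega_*(W).
\end{equation}
Suppose that two distinct vertices of $W$ have a common neighbour in $X$. They are then $k_1$ and $k_1'$ with $f(k)=f(k')$, and they have no other common neighbour because $f$ is an immersion. Hence in each relation either all paths meet $X$ or none does. Every chain is therefore the sum of a chain in $W$ and a chain supported on paths meeting $X$.

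It remains to see that a path meeting both $X$ and $*$ is null. Up to reversal, it has a subpath which starts at $*$, runs in $K_2$, and then steps into $K_1$. For adjacent $k,k'$ we have $k_2k'_2k'_1\equiv-k_2k_1k'_1$. So the step into $K_1$ can be moved to the front, where it gives a thin subpath $*\,k_2\,k_1$. This proves \eqref{eq:MV}.

By homotopy invariance, the moves $k_2\mapsto k_1\mapsto f(k)$ show that the retractions $U\to X$ and $U\cap W\to K$ induce isomorphisms on homology. The moves $k_1\mapsto k_2\mapsto *$ show that $W$ is acyclic. The required zigzag is
\[
\frac{\Omega_*(C(f))}{\Omega_*(*)}\to\frac{\Omega_*(C(f))}{\Omega_*(W)}\cong\frac{\Omega_*(U)}{\Omega_*(U\cap W)}
\leftarrow\Cone\big(\Omega_*(U\cap W)\to\Omega_*(U)\big)\to\Cone(f_\#).\qedhere
\]
\end{proof}

In particular, $\rH_*(C(X,K))$ is the homology of $\Omega_*(X)/\Omega_*(K)$. Applying the proposition twice gives the next statement.

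\begin{corollary}\label{cor:square}
Let an immersion $f\colon K\to X$ restrict to $f'\colon K'\to X'$ on subgraphs, and suppose that the induced map
\[
\Omega_*(K)/\Omega_*(K')\to\Omega_*(X)/\Omega_*(X')
\]
is injective. Then $\rH_*\big(C(C(f),C(f'))\big)$ is naturally isomorphic to the homology of its cokernel.\qed
\end{corollary}

\begin{corollary}\label{cor:sum}
The class of reduced path homologies of non-empty graphs, regarded as graded functors of $R$, is closed under raising the dimension by one and under finite direct sums.
\end{corollary}

\begin{proof}
For the first operation use $C(C(X,X),X)$. For the second use $C(\bigsqcup_jX_j,A)$, where $A$ consists of one vertex from each $X_j$.
\end{proof}

\section{Undirected graphs from layered digraphs}\label{sec:rectify}

In this section we show that the chains of a digraph between two chosen vertices can be made into the entire path homology of a graph.

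\begin{definition}\label{def:layered}
A \emph{layered digraph} is a digraph $D$ with vertices $s,t$, a function $h\colon V_D\to\Z/12$, and an involution $\sigma$ of $V_D$, subject to the following conditions.
\begin{enumerate}
\item We have $h(s)=0$, $h(t)=7$, and $h(y)=h(x)+1$ whenever $x\to y$.
\item No edge enters $s$ or leaves $t$. If $x\to t$, then no other edge leaves $x$.
\item We have $\sigma s=t$, and $x\to y$ if and only if $\sigma y\to\sigma x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:rectify}
To each layered digraph $D$ one can associate a graph $\mathbb{Y}(D)$ with
\[
\rH_{n}(\mathbb{Y}(D);R)\cong\Omega_{n-1}^{s,t}(D;R)\qquad\text{for all }n.
\]
If $D'$ is obtained from $D$ by deleting a $\sigma$-invariant set of edges, then $\mathbb{Y}(D')$ is a subgraph of $\mathbb{Y}(D)$, and the map on homology is the inclusion of chain modules.
\end{theorem}

The rest of the section contains the proof. We fix $D$ and write $D^\circ=V_D\setminus\{s,t\}$.

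\subsection{The graph $X$}

The vertices of $X$ are two \emph{poles} $S,T$ and the pairs $(x,i)\in D^\circ\times\Z/18$. We call $i$ the \emph{column} of $(x,i)$, and call the vertex even or odd according to $i$. The graph is undirected, but it is useful to name one direction of each edge as \emph{forward}. The edges, written forwards, are as follows.
\begin{itemize}
\item There are \emph{rungs} from $(x,i)$ to $(x,i\pm1)$ for $i$ even.
\item For $x\to y$ in $D^\circ$, there is an edge from $(x,i)$ to $(y,j)$ when $j-i\in\{0,\pm2\}$ and either $i\equiv0$ or $j\equiv3\pmod 6$.
\item For $s\to y$ there is an edge from $S$ to every even $(y,i)$. For $x\to t$ there is an edge from every odd $(x,i)$ to $T$.
\end{itemize}

Give an even vertex $(x,i)$ the height $h(x)$ and an odd one the height $h(x)+1$, and give $S$ and $T$ the heights $0$ and $8$. Every forward step raises the height by one modulo $12$. So $X$ is bipartite. Moreover, calling a path \emph{forward} if all its steps are forward, a relation containing one forward path contains only forward paths.

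Define $\sigma(x,i)=(\sigma x,i+9)$, and let $\sigma$ exchange the poles. This is an involutive automorphism of $X$, and
\begin{equation}\label{eq:far}
d(z,\sigma z)\geq5\qquad\text{for every vertex }z.
\end{equation}
Indeed, a step avoiding the poles changes the column by at most $2$. A path from $z$ to $\sigma z$ through a pole has length at least $d(z,S)+d(z,T)\geq d(S,T)$. Finally, the function $(x,i)\mapsto h(x)$, $S\mapsto0$, $T\mapsto7$ changes by at most one along each edge, so $d(S,T)\geq5$.

For calculations we fix a column $\rho\equiv3\pmod6$ and write
\[
a_x=(x,\rho),\qquad v_x^\pm=(x,\rho\pm1),\qquad u_x^\pm=(x,\rho\pm2),\qquad b_x^\pm=(x,\rho\pm3).
\]
We also put $a_t=T$ and $b_s^\pm=S$. Signs are omitted when they all agree. In that case $u'_x=(x,\rho\pm4)$ and $v'_x=(x,\rho\pm5)$ denote the mirror images of $u_x$ and $v_x$ in the column of $b_x$. For $x\in D^\circ$, the neighbours of these vertices are listed below, where $w$ and $y$ range over the vertices of $D$ with $w\to x\to y$.
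\begin{equation}\label{eq:nbrs}
\begin{array}{c|l}
a_x & v_x^+,\ v_x^-;\quad a_y;\quad a_w,\ u_w^+,\ u_w^-\ \ (w\neq s)\\
v_x & a_x,\ u_x;\quad b_w\\
u_x & v_x,\ b_x;\quad a_y\\
b_x & u_x,\ u'_x;\quad b_w;\quad b_y,\ v_y,\ v'_y\ \ (y\neq t)
\end{array}
\end{equation}
From this table we read off the following two-term relations, and their reverses, for each edge $x\to y$ of $D$.
\begin{align}
b_x\,v_y\,a_y&\equiv-b_x\,u_x\,a_y &&(x\neq s,\ y\neq t),\tag{F1}\\
v_y\,b_x\,u_x&\equiv-v_y\,a_y\,u_x &&(x\neq s,\ y\neq t),\tag{F2}\\
v_x\,a_x\,a_y&\equiv-v_x\,u_x\,a_y &&(x\neq s),\tag{F3}\\
b_x\,v_y\,u_y&\equiv-b_x\,b_y\,u_y &&(y\neq t),\tag{F4}\\
S\,v_y^+\,a_y&\equiv-S\,v_y^-\,a_y &&(x=s),\tag{F5}\\
b_x\,u_x\,T&\equiv-b_x\,u'_x\,T &&(y=t).\tag{F6}
\end{align}

\subsection{Paths through a column}

The first lemma shows that a visit to column $\rho$ can be moved to the beginning of a path.

\begin{lemma}\label{lem:gate}
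Let $\rho\equiv3\pmod6$. Every path which visits column $\rho$ is congruent to an integer combination of paths with the same ends, each beginning with one of
\[
\begin{array}{llll}
(1)\ a_x, & (2)\ v_xa_x, & (3)\ b_wv_xa_x, & (4)\ Sv_xa_x,\\[2pt]
(5)\ u_wa_x, & (6)\ Ta_x, & (7)\ u_xTa_x, &
\end{array}
\]
where $w,x\in D^\circ$ and either sign is allowed. In particular, each end of a non-null path visiting column $\rho$ is a pole or lies in one of the columns $\rho-3,\dots,\rho+3$.
\end{lemma}

\begin{proof}
We use induction on the number of steps before the first visit. It suffices to place a vertex $z$ in front of each of the seven segments, and to rewrite the result in the stated form. The possible $z$ are given by \eqref{eq:nbrs}.

\emph{Segment $a_x$.} Every choice of $z$ gives type (1), (2), (5) or (6).

\emph{Segment $v_xa_x$.} The choices $z=a_x$ and $z=b_w$ give type (1), (3) or (4). For $z=u_x$ we use the relation
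\begin{equation}\label{eq:uva}
u_xv_xa_x\equiv-\sum_{x\to y}u_xa_ya_x,
\end{equation}
whose terms on the right have type (5) or (7).

\emph{Segment $b_wv_xa_x$.} By (F1) this is congruent to $-b_wu_wa_x$, and we may use either form. For $z=u_w$, relation (F2) gives $u_wb_wv_xa_x\equiv-u_wa_xv_xa_x$, of type (5). For $z=u'_w$, the path $u'_wb_wv_x$ is thin. For $z=b_r$ with $r\to w$, relations (F4) and (F3) give
\[
b_rb_wu_wa_x\equiv-b_rv_wu_wa_x\equiv b_rv_wa_wa_x,
\]
of type (3) or (4). Now let $w\to y$. For $z=v_y$, relation (F2) gives $v_yb_wu_wa_x\equiv-v_ya_yu_wa_x$, of type (2). For $z=b_y$ and $z=v'_y$, the path $zb_wu_w$ is thin.

\emph{Segment $Sv_xa_x$.} By (F5) we are free to choose the sign. If $z=v_x^\pm$, then
\[
v_x^\pm Sv_x^\mp a_x\equiv-v_x^\pm a_xv_x^\mp a_x,
\]
of type (2). Any other $z$ is even, and it shares a neighbour other than $S$ with $v_x^\pm$ only if its column is $\rho\pm1$, $\rho\pm3$ or $\rho\pm5$, with the same sign. So one of the paths $zSv_x^+$ and $zSv_x^-$ is thin.

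\emph{Segment $u_wa_x$.} Since $w\to x\neq t$, there is no edge $w\to t$, so $z\neq T$. The choice $z=a_y$ gives type (1). The choice $z=v_w$ gives type (2) by (F3), and $z=b_w$ gives type (3) by (F1).

\emph{Segment $Ta_x$.} Here $z=(x',i)$ with $i$ odd and $x'\to t$. If $i=\rho$ we have type (1), and if $z=u_x^\pm$ we have type (7). In all other cases $zTa_x$ is thin. To see this, note that for $i=\rho\pm6$ the columns are too far apart for a second common neighbour. For $i\equiv\pm1\pmod6$ the only neighbours of $z$ are $T$ and $(x',i\pm1)$, and the latter are adjacent to $a_x$ only if they equal $v_x^\pm$.

\emph{Segment $u_xTa_x$.} Here $z$ is $T$, $v_x$ or $b_x$, and the sum in \eqref{eq:uva} has one term. Using this and (F3), we have
\[
Tu_xTa_x\equiv-Tu_xv_xa_x\equiv Ta_xv_xa_x
\qquad\text{and}\qquad
v_xu_xTa_x\equiv-v_xa_xTa_x,
\]
of types (6) and (2). Lastly $b_xu_xTa_x\equiv-b_xu'_xTa_x$ by (F6), and this is null by the previous case.

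The final statement follows by applying the first to the path and to its reverse.
\end{proof}

\subsection{Paths between the poles}

A forward path from $S$ to $T$ contains exactly one rung. It is determined by a path $\gamma=sx_1\cdots x_\ell t$ in $D$, the index $k$ of the vertex $x_k$ at which the rung is taken, and the pair of columns $\{i,i+1\}$ which the rung joins. Indeed, the vertices before the rung lie in the column divisible by $6$ nearest to its even end. Those after the rung lie in the column congruent to $3$ nearest to its odd end. We denote this path by $p(\gamma,k,i)$. All choices of $\gamma$, $k$ and $i$ occur, and $\ell\geq6$ by Definition~\ref{def:layered}(1).

\begin{lemma}\label{lem:forward}
For fixed $\gamma$, all the elements $(-1)^{k+i}p(\gamma,k,i)$ are congruent. The rule
\[
c\big(p(\gamma,k,i)\big)=(-1)^{k+i}\,\bar c(\gamma)
\]
is an isomorphism between the chains $c\in\Omega^{S,T}_{n+1}(X)$ supported on forward paths and the chains $\bar c\in\Omega_n^{s,t}(D)$.
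\end{lemma}

\begin{proof}
Consider first the relations which vary an end of the rung. These are (F1) and (F3)--(F6), and they do not change $\gamma$. Between columns $\rho$ and $\rho\pm3$, the relations (F3), (F4) and (F1) move the rung successively through the positions
\[
v_{x_k}a_{x_k},\qquad v_{x_k}u_{x_k},\qquad b_{x_k}u_{x_k},\qquad v_{x_{k+1}}a_{x_{k+1}}.
\]
This arranges $3\ell$ of the paths in a line. There are six such lines, and (F5) and (F6) join their ends into a single cycle of length $18\ell$. Each move changes the parity of $k+i$. So these relations say exactly that $(-1)^{k+i}p(\gamma,k,i)$ is independent of $k$ and $i$.

Every other relation sums $p(\gamma,k,i)$ over the possible values of one vertex $x_j$ with $j\neq k$. Since $\ell\geq2$, every $j$ occurs. These are precisely the relations of $D$ between paths from $s$ to $t$.
\end{proof}

\begin{lemma}\label{lem:mixed}
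A path in $X$ which visits both poles is null, unless it is a forward path from $S$ to $T$ or the reverse of one.
\end{lemma}

\begin{proof}
We first show that a forward path from $S$ to $T$ becomes null when extended by one step. Suppose it is followed by $(x',j)$. By Lemma~\ref{lem:forward}, it is congruent up to sign to a path whose penultimate vertex is $(x_\ell,j+8)$. The path $(x_\ell,j+8)\,T\,(x',j)$ is thin, as required. The same argument applies at $S$.

It now suffices to show that every non-forward path from $S$ to $T$ is null. Let $p$ be a shortest counterexample. Any path from $S$ to $T$ of the same length with a pole in its interior has a proper subpath from $S$ to $T$. By minimality and the first paragraph, such a path is null.

We claim that $p$ is congruent up to sign to a path visiting a column $\rho\equiv3\pmod6$. If $p$ does not itself do so, then for a suitable $\rho$ and sign it ends in $v_xu_xT$ or $b_xu_xT$. In the first case apply (F3). In the second, the vertex before $b_x$ is $u_x$, $u'_x$ or some $b_w$, since $t$ is the only successor of $x$. If it is $b_w$, then (F4) leads back to the first case. Otherwise (F6) allows us to assume that $p$ ends in $u_xb_xu'_xT$ or $u'_xb_xu_xT$. The common neighbours of $u_x$ and $u'_x$ are $b_x$ and $T$, so we may replace $b_x$ by $T$. Then $p$ is null, a contradiction. This proves the claim.

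By Lemma~\ref{lem:gate}, the path $p$ is congruent to a combination of paths beginning with $Sv_{x_1}a_{x_1}$ for various $x_1$. Since relations do not mix forward and non-forward paths, one of them, say $q$, is non-null and non-forward. Its longest forward initial segment has the form $Sv_{x_1}a_{x_1}\cdots a_{x_m}$, and $x_m\neq t$ because $q$ has no interior pole. Write $x=x_m$. The next vertex $z$ of $q$ is one of $a_w$, $u_w^\pm$, $v_x^\pm$, where $w\to x$. The two signs play symmetric roles, so assume that $z$ is $a_w$, $u_w^+$ or $v_x^+$.

Use (F5) to make the first rung $v_{x_1}^-a_{x_1}$. Then use (F3), (F4) and (F1) to slide it to the end of the initial segment. We obtain a path containing $v_x^-a_xz$. By \eqref{eq:nbrs}, the only possible common neighbour of $v_x^-$ and $z$ besides $a_x$ is $S$. Hence $q$ is null or is congruent up to sign to a path with an interior pole. In both cases $q$ is null, a contradiction.
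\end{proof}

The last two lemmas give
\begin{equation}\label{eq:ST}
\Omega_{n+1}^{S,T}(X)\cong\Omega_n^{s,t}(D).
\end{equation}

\subsection{Removing the other chains}

Let $X_1$ be obtained from $X$ by deleting the edges between column $3$ and $T$. Then $X_2=\sigma X_1$ is obtained by deleting the edges between $S$ and column $12$. Put $X_0=X_1\cap X_2$. As $X$ is bipartite, $\Omega_*(X_1)\cap\Omega_*(X_2)=\Omega_*(X_0)$.

\begin{lemma}\label{lem:split}
As graded modules,
\[
\Omega_*(X)=\big(\Omega_*(X_1)+\Omega_*(X_2)\big)\oplus\Omega_*^{S,T}(X)\oplus\Omega_*^{T,S}(X).
\]
The differential takes the last two summands into the first.
\end{lemma}

\begin{proof}
Fix vertices $p,q$ with $\{p,q\}\neq\{S,T\}$. Suppose that some non-null path from $p$ to $q$ leaves $X_1$, and that some non-null path from $p$ to $q$ leaves $X_2$. The first visits $T$ and column $3$, and the second visits $S$ and column $12$. By Lemma~\ref{lem:gate} and its image under $\sigma$, each of $p,q$ is a pole or lies both in columns $0,\dots,6$ and in columns $9,\dots,15$. Hence $p=q$ is a pole. One of the two paths is then a closed path visiting both poles, contrary to Lemma~\ref{lem:mixed}. Therefore $\Omega_*^{p,q}(X)$ is contained in $\Omega_*(X_1)$ or in $\Omega_*(X_2)$.

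For every $\gamma$, some path $p(\gamma,k,i)$ leaves $X_1$ and some such path leaves $X_2$. By Lemmas~\ref{lem:forward} and~\ref{lem:mixed}, neither subgraph has a non-zero chain between the two poles. This proves the decomposition.

Since $X$ is bipartite, deleting an interior vertex of a path never gives a path. So the differential of a chain from $S$ to $T$ consists of terms obtained by deleting $S$ or $T$. Each such term has an end which is not a pole. The same holds for chains from $T$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rectify}]
Consider the quotient graphs $\bar X=X/\sigma$ and $\bar X_0=X_0/\sigma$. By \eqref{eq:far}, the projection $X\to\bar X$ is a covering, and every closed path of length at most $4$ lifts to a closed path. Thus paths and relations of $\bar X$ lift uniquely to paths and relations of $X$ once the initial vertex is lifted. It follows that $\Omega_*(\bar X)=\Omega_*(X)/(1-\sigma_\#)\Omega_*(X)$, and likewise for $\bar X_0$.

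Put $P=\Omega_*(X_1)/\Omega_*(X_0)$. By Lemma~\ref{lem:split},
\[
\Omega_*(X)/\Omega_*(X_0)=P\oplus\sigma_\#P\oplus\Omega_*^{S,T}(X)\oplus\sigma_\#\Omega_*^{S,T}(X).
\]
Passing to the quotient by $\sigma$, we find that $P\to\Omega_*(\bar X)/\Omega_*(\bar X_0)$ is injective. Its cokernel is $\Omega_*^{S,T}(X)$ with zero differential.

The projection restricts to immersions $f\colon X_1\to\bar X$ and $f'\colon X_0\to\bar X_0$. Define
\[
\mathbb{Y}(D)=C\big(C(f),C(f')\big).
\]
Corollary~\ref{cor:square} and \eqref{eq:ST} give the required homology. Every step of the construction, including the isomorphism of Lemma~\ref{lem:forward}, is compatible with deleting a $\sigma$-invariant set of edges from $D$.
\end{proof}

\section{Realisation of finite-state families}\label{sec:realise}

We now realise the solutions of a finite-state system as the chains from $s$ to $t$ in a layered digraph. The involution in Definition~\ref{def:layered} requires us first to make the system invariant under reversal of words.

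\subsection{Symmetric systems}

Write $w^*$ for the reverse of a word $w$, and put $c^*(w)=c(w^*)$. Define
\[
Z_n^\sym(\cA)=\{c\in Z_n(\cA)\mid c^*\in Z_n(\cA)\}.
\]

\begin{lemma}\label{lem:sym}
For each alphabet $\Sigma$ there are an alphabet $\Sigma'$, a finite set $\cS$ of finite-state matrices over $\Sigma'$, and an assignment $A\mapsto A'$ from finite-state matrices over $\Sigma$ to those over $\Sigma'$, such that $Z_1^\sym(\cS)=0$ and
\[
Z_{\ell+2}^\sym(\cS\cup\cA')\cong Z_\ell(\cA)\qquad\text{for all }\ell\geq1\text{ and all }\cA.
\]
These isomorphisms are compatible with enlarging $\cA$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ consist of $\Sigma$, a dotted copy of $\Sigma$, and symbols $\triangleleft,\triangleright$. For $w\in\Sigma^\ell$ with $\ell\geq1$, and $0\leq k\leq\ell$, put
\[
w^{(k)}=\triangleleft\;\dot w_k\cdots\dot w_1\;w_{k+1}\cdots w_\ell\;\triangleright .
\]
These words and their reverses are all distinct, and they form a regular language. Let $\cS$ say that $c$ vanishes outside this language, and that
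\[
c(w^{(k)})=c(w^{(k+1)})\quad(0\leq k<\ell),\qquad c(w^{(\ell)})=c\big((w^{(0)})^*\big).
\]
The relation between $w^{(k)}$ and $w^{(k+1)}$ is recognised by an automaton which remembers two letters. The words $w^{(\ell)}$ and $(w^{(0)})^*=\triangleright\,w_\ell\cdots w_1\triangleleft$ correspond letter by letter. So $\cS$ consists of finite-state matrices.

Both $c$ and $c^*$ satisfy $\cS$ exactly when $c$ vanishes outside the language and, for each $w$, takes a single value on all the words $w^{(k)}$ and their reverses. In this case $c=c^*$. Define $A'(y^{(0)},x^{(0)})=A(y,x)$, with all other entries zero. The isomorphism sends $c$ to the function $w\mapsto c(w^{(0)})$.
\end{proof}

\subsection{Quadratic presentations}

Let $\Gamma$ be a finite alphabet with an involution $x\mapsto\bar x$. Extend the involution to an anti-automorphism of the free ring on $\Gamma$, which we call \emph{reflection}. Let $\cQ$ be a finite set of quadratic elements closed under reflection, and let $\Lambda$ be a finite set of linear elements. Define $M_n(\cQ,\Lambda)$ to be the free abelian group on $\Gamma^n$ modulo all elements of degree $n$ of the forms
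\[
w\,r\,w',\qquad\lambda\,w,\qquad w\,\bar\lambda\qquad(r\in\cQ,\ \lambda\in\Lambda,\ w,w'\text{ words}).
\]

\begin{lemma}\label{lem:quad}
Let $\cB$ be a finite set of finite-state matrices over $\Sigma$. There are $\Gamma$ and $\cQ$, and sets $\Lambda_\cA$ increasing with $\cA\subseteq\cB$, such that
\[
\Hom\big(M_{n+1}(\cQ,\Lambda_\cA),R\big)\cong Z_n^\sym(\cA;R)\qquad(n\geq1),
\]
compatibly with enlarging $\cA$. Moreover, we may arrange that every element of $\cQ$ is a product of two linear elements.
\end{lemma}

\begin{proof}
By taking direct sums, we may assume that the matrices $A\in\cB$ share $Q$, $\Phi$ and $\beta$, and differ only in their row vectors $\alpha^A$. Let $\Gamma$ consist of \emph{left} and \emph{right} letters $x^L,x^R$ for $x\in\Sigma$, together with \emph{heads} $q,\bar q$ for $q\in Q$ and one further head $\circ$. The involution exchanges $x^L$ with $x^R$ and $q$ with $\bar q$, and fixes $\circ$.

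Call a word \emph{valid} if it consists of left letters, then one head, then right letters. Put into $\cQ$ all words of length two which occur in no valid word, and put each $x^R$ into $\Lambda_\cA$. This kills exactly the invalid words. Next add to $\cQ$ the elements
\[
\circ\,x^R-x^L\circ\qquad\text{and}\qquad q\,y^R-\sum_{x,q'}\Phi(y,x)_{qq'}\;x^Lq'
\]
and their reflections, and add the elements $\bar q-\beta_q\circ$ to $\Lambda_\cA$. In any instance of these relations, the terms are all valid or all invalid.

A valid word with head in $Q$ can be rewritten in exactly one way: the head moves one place to the right or, if it is at the right end, $q$ is replaced by $\beta_q\circ$. Heads $\bar q$ move to the left in the same manner. The head $\circ$ moves without changing the underlying word over $\Sigma$. Hence the quotient obtained so far is free on $\Sigma^n$ in degree $n+1$.

Finally add $\sum_q\alpha^A_q\,q$ to $\Lambda_\cA$ for each $A\in\cA$. When followed by $y_1^R\cdots y_n^R$, this element rewrites to $\sum_xA_n(y,x)\,x$. The reflected relation rewrites to $\sum_xA_n(y,x)\,x^*$. This proves the first statement.

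For the second, adjoin letters $l_{xy}$ and $r_{xy}$ for all $x,y\in\Gamma$, with $\overline{l_{xy}}=r_{\bar y\bar x}$. Add every $r_{xy}$ to $\Lambda_\cA$. Add to $\cQ$ the products
\[
l_{xy}\,z\quad(z\neq r_{xy}),\qquad z\,r_{xy}\quad(z\neq l_{xy}),\qquad(x+l_{xy})(y+r_{xy}),
\]
where $z$ runs over letters. A word now vanishes unless its new letters occur in consecutive pairs $l_{xy}r_{xy}$, and such a pair equals $-xy$. So the groups $M_n$ are unchanged. Modulo these products, each old relation $\sum c_{xy}\,xy$ is the negative of
\[
\Big(\sum c_{xy}\,l_{xy}\Big)\Big(\sum r_{xy}\Big).
\]
Replace the old relations by these products and their reflections.
\end{proof}

\subsection{Layered digraphs from quadratic presentations}

In a poset with three levels, a \emph{flag} is a chain containing one element from each level.

\begin{lemma}\label{lem:poset}
Let $\Theta$ be a finite generating set of an abelian group $V$. There is a finite poset $P$ with three levels, some of whose bottom and top elements are labelled by members of $\Theta$, with the following properties.
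\begin{enumerate}
\item The group $V$ is the free abelian group on flags, modulo the sums over all flags with two prescribed entries.
\item A flag containing an element labelled $\lambda$ represents $\pm\lambda$.
\item Each $\lambda\in\Theta$ labels the bottom element of some flag and the top element of some flag.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many generators $r$ for the kernel of $\Z\Theta\to V$. Form a wedge of circles indexed by them. For each $\lambda\in\Theta$ attach a $2$-cell along a word in which the exponent sum of $r$ is the coefficient of $\lambda$ in $r$. The second integral cohomology of this complex is $V$, and the cochain dual to the cell $\lambda$ represents $\lambda$.

Subdivide the complex into a simplicial complex with a vertex inside each open $2$-cell, and let $P$ be its poset of non-empty faces. Give the label $\lambda$ to the triangles of the cell $\lambda$ and to the vertices in its interior. Flags are the triangles of the barycentric subdivision, and the sums in (1) are, up to sign, the coboundaries of its edges. This gives (1). A flag containing an element labelled $\lambda$ lies in the cell $\lambda$, which gives (2). Property (3) holds by construction.
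\end{proof}

\begin{proposition}\label{prop:digraph}
Suppose that $\cQ$ consists of products of two linear elements, and let $\Lambda_0$ be a finite set of linear elements. For $\Lambda\subseteq\Lambda_0$ there are layered digraphs $D_\Lambda$ with
\[
\Omega^{s,t}_{3n+1}(D_\Lambda;R)\cong\Hom\big(M_n(\cQ,\Lambda),R\big)\qquad\text{for }n\equiv2\pmod4,
\]
and with no chains from $s$ to $t$ in other dimensions. Enlarging $\Lambda$ deletes a $\sigma$-invariant set of edges, compatibly with these isomorphisms.
\end{proposition}

\begin{proof}
Represent $\cQ$ by a set of pairs $(\lambda,\mu)$ closed under $(\lambda,\mu)\mapsto(\bar\mu,\bar\lambda)$. Apply Lemma~\ref{lem:poset} to $V=\Z\Gamma$ and a reflection invariant set $\Theta$ containing $\Gamma$, $\Lambda_0$ and the entries of all these pairs.

Take four copies $P_1,\dots,P_4$ of the Hasse diagram of $P$. Direct $P_1$ and $P_3$ upwards. Direct $P_2$ and $P_4$ downwards, and reflect their labels and their identifications with $V$. Call the first and last levels of each copy its \emph{entrances} and \emph{exits}. Join every exit of $P_k$ to every entrance of $P_{k+1}$, with indices modulo $4$, except when their labels form one of the pairs $(\lambda,\mu)$.

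Add a duplicate of each entrance of $P_1$, having the same label and the same outgoing edges. Join $s$ to each duplicate, except those whose label lies in $\Lambda$. Likewise add a duplicate of each exit of $P_2$, having the same label and the same incoming edges. Join each of these to $t$, except those whose label is the reflection of a member of $\Lambda$.

Let $h$ take the values $3k-2,3k-1,3k$ on the successive levels of $P_k$. Let $\sigma$ exchange $s$ with $t$, $P_1$ with $P_2$, and $P_3$ with $P_4$, and exchange the two sets of duplicates. This is a layered digraph $D_\Lambda$.

A path from $s$ to $t$ is a sequence of $n\equiv2\pmod 4$ flags. Extend a function on these paths by zero to all sequences of $n$ flags. By Lemma~\ref{lem:poset}(1), it satisfies the relations \eqref{eq:rel} exactly when it defines a homomorphism $V^{\otimes n}\to R$. By parts (2) and (3), the sequences which are not paths generate exactly the subgroup of $V^{\otimes n}$ defining $M_n(\cQ,\Lambda)$.
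\end{proof}

\subsection{The realisation theorem}

\begin{theorem}\label{thm:main}
For every finite-state family $F$ there is a finite graph $X$ such that, naturally in $R$,
\[
\rH_n(X;R)\cong\begin{cases}F_n(R)&\text{if }n\geq20,\\0&\text{if }n<20.\end{cases}
\]
The graph can be computed from the automata defining $F$.
\end{theorem}

\begin{proof}
Let $F$ be given by $\cA_\emptyset=\cA$, $\cA_1$ and $\cA_2$, and put $\cA_{12}=\cA_1\cup\cA_2$. Apply Lemma~\ref{lem:sym}, then Lemma~\ref{lem:quad} with $\cB=\cS\cup\cA_{12}'$, then Proposition~\ref{prop:digraph} and Theorem~\ref{thm:rectify}. We obtain graphs $Y_{12}\subseteq Y_1,Y_2\subseteq Y_\emptyset$ with
\[
\rH_{3\ell+11}(Y_I)\cong Z_\ell(\cA_I)\qquad\text{for }\ell=3,7,11,\dots
\]
and no other reduced homology. Here a word of length $\ell$ is represented by $\ell+3$ flags, hence by a path of length $3\ell+10$ in the layered digraph. Sequences of two flags contribute nothing because $Z_1^\sym(\cS)=0$. The inclusions of graphs induce the inclusions of solution spaces.

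By Proposition~\ref{prop:cone}, the reduced homologies of $C(Y_1,Y_{12})$ and $C(Y_\emptyset,Y_2)$ in dimension $3\ell+11$ are
\[
Z_\ell(\cA_1)/Z_\ell(\cA_{12})\qquad\text{and}\qquad Z_\ell(\cA)/Z_\ell(\cA_2).
\]
The first injects into the second, since $Z_\ell(\cA_{12})=Z_\ell(\cA_1)\cap Z_\ell(\cA_2)$. The cone on the inclusion of these two graphs therefore has reduced homology $F_\ell$ in dimension $3\ell+11$ for $\ell=3,7,11,\dots$, and zero elsewhere.

For $0\leq j\leq11$, apply this construction to the family $(F_{3\ell+11+j})_{\ell\geq1}$ given by Lemma~\ref{lem:reindex}, and raise the dimension by $j$ using Corollary~\ref{cor:sum}. The result realises $F_n$ in the dimensions $n=20+j,\,32+j,\,44+j,\dots$. The direct sum of these twelve homologies is realised by a graph, again by Corollary~\ref{cor:sum}. Each construction used is effective.
\end{proof}

Together with Lemma~\ref{lem:converse}, this proves Theorem~\ref{thm:A}.

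\begin{corollary}\label{cor:all}
Let $R$ be $\Z$ or a field, and let $G$ be a digraph. There is a graph $X$ with $H^P_n(X;R)\cong H^P_n(G;R)$ for all $n\geq0$.
\end{corollary}

\begin{proof}
Assume that $G$ is non-empty. Theorem~\ref{thm:main} and Lemma~\ref{lem:converse} give a connected graph which is correct in dimensions at least $20$ and has no reduced homology below. The missing modules are finitely generated.

In a cycle of length at least $5$, a path using two different edges is null. The chain complex is thus the sum of those of the edges, and the homology is that of a circle. So a hexagon realises $R$ in dimension $1$. For $R=\Z$, the cone of its connected $k$-fold covering realises $\Z/k$ in dimension $1$. Corollary~\ref{cor:sum} now supplies the dimensions $1,\dots,19$, and isolated vertices correct dimension $0$.
\end{proof}

\section{Important examples}

Throughout this section write $R[m]=\{r\in R\mid mr=0\}$. If $K$ is a field, then $K[m]$ is $K$ when $m$ vanishes in $K$, and is zero otherwise. Let $\mathcal{C}$ be the set consisting of $0$ and the primes.

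For a digraph $G$ and a fixed $n$, the number $\dim H^P_n(G;K)$ is an integer combination of the ranks over $K$ of finitely many integer matrices, which can be computed from $G$ and $n$. It therefore depends only on the characteristic of $K$ and is computable. For all but finitely many primes it equals its value in characteristic $0$.

\subsection{Graphs with prescribed dependence on the coefficients}

\begin{theorem}\label{thm:space}
Let $a(1),a(2),\dots$ be non-negative integers such that a Turing machine can compute and store the binary expansion of $a(n)$ in space $O(n)$. Then there is a graph $X$ with $\rH_n(X;R)\cong R[a(n)]$ for $n\geq20$ and $\rH_n(X;R)=0$ for $n<20$.
\end{theorem}

\begin{proof}
After enlarging the tape alphabet, we obtain a deterministic machine confined to $n$ cells, with the end cells marked, which behaves as follows. Started on the blank tape, it computes $a(n)$ and counts down to zero, entering a distinguished state exactly $a(n)$ times, and then halts.

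Encode configurations as words $z\in\Sigma^n$. The initial configurations $z_0$ form a regular language, and the relation between a configuration $z$ and its successor $z^+$ is recognised by a finite automaton. Put $\epsilon(z)=1$ if $z$ is a configuration in the distinguished state, and $\epsilon(z)=0$ otherwise. The run from $z_0$ halts, so it contains at most $|\Sigma|^n$ configurations.

Use the alphabet $(\Sigma\times\Sigma)\sqcup\{\#\}$. Read a word in $(\Sigma\times\Sigma)^n$ as a pair $(z,j)$, where $0\leq j<|\Sigma|^n$ is written in base $|\Sigma|$. Require $c$ to vanish on all other words except $\#^n$, and impose
\[
c(z,j)=\epsilon(z)\,c(\#^n)+c(z^+,j+1).
\]
The last term is omitted if $z$ has no successor or if $j$ is maximal. These equations are finite-state. By downward induction on $j$, they have exactly one solution for each value of $c(\#^n)$, and this solution satisfies $c(z_0,0)=a(n)\,c(\#^n)$.

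Adding the equation $c(z_0,0)=0$ gives a system $\cA$ with $Z_n(\cA;R)\cong R[a(n)]$. Obtain $\cA_1=\cA_2$ by adding the identity matrix, and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exmp}\label{ex:all}
The choice $a(n)=n$ gives a graph which is acyclic over $\Z$ and $\mathbb{Q}$, but has non-zero homology over $\Z_p$ in every dimension $n\geq20$ divisible by $p$. Alternatively, let $a(n)=n$ for prime $n$ and $a(n)=1$ otherwise. This gives a graph which is acyclic over $\Z$ and has the homology of a $p$-dimensional sphere over $\Z_p$, for every prime $p>20$.
\end{exmp}

The bound on space can be avoided if we prescribe only the parities of the dimensions.

\begin{corollary}\label{cor:list}
Suppose that an algorithm lists a finite or infinite sequence of pairs $(m_j,\varepsilon_j)$, with $m_j\geq0$ and $\varepsilon_j\in\{0,1\}$. Then there are a graph $X$ and distinct dimensions $n_j\equiv\varepsilon_j\pmod2$ such that $\rH_{n_j}(X;R)\cong R[m_j]$, and all other reduced homology of $X$ vanishes.
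\end{corollary}

\begin{proof}
Run the algorithm on a Turing machine which completes at most one pair in each step. If $(m,\varepsilon)$ is completed at step $k$, put $a(2k+20+\varepsilon)=m$. Put $a(n)=1$ for all other $n$. Since $k$ steps can be simulated in space $O(k)$, Theorem~\ref{thm:space} applies.
\end{proof}

\subsection{Euler characteristics}

As in \cite{FI}, when $H^P_*(G;K)$ has finite total dimension we put
\[
\chi^K(G)=\sum_{n\geq0}(-1)^n\dim H^P_n(G;K).
\]
A function $f\colon\mathcal{C}\to\Z$ is limit computable if there is a computable function $g$ such that, for each $p\in\mathcal{C}$, we have $g(p,k)=f(p)$ for all large $k$.

\begin{theorem}\label{thm:euler}
The following conditions on $f\colon\mathcal{C}\to\Z$ are equivalent.
\begin{enumerate}
\item There is a graph $X$ such that $\chi^K(X)$ is defined and equals $f(\operatorname{char}K)$ for every field $K$.
\item There is a digraph with this property.
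\item The function $f$ is limit computable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Given (2), the partial sums of the series defining $\chi^K$ are computable and eventually constant, which gives (3).

Assume (3), with approximating function $g$. Put $g_0(-1)=0$ and $g_0(k)=g(0,k)-1$ for $k\geq0$. For a prime $p$, put $g_p(k)=0$ for $k<p$ and $g_p(k)=g(p,k)-g(0,k)$ for $k\geq p$. At stage $k=0,1,2,\dots$, consider each $m\in\mathcal{C}$ with $m\leq k$ and let $\Delta=g_m(k)-g_m(k-1)$. List $|\Delta|$ copies of $(m,\varepsilon)$, where $(-1)^\varepsilon$ is the sign of $\Delta$.

Each $m$ is listed finitely often. The sum of the corresponding signs is $f(0)-1$ for $m=0$, and $f(p)-f(0)$ for $m=p$. Let $X$ be the graph given by Corollary~\ref{cor:list}. In characteristic $0$ only the pairs with $m=0$ contribute, and in characteristic $p$ only those with $m\in\{0,p\}$ do. So the homology is finite-dimensional over every field. Adding $1$ for dimension $0$ gives $\chi^K(X)=f(\operatorname{char}K)$.
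\end{proof}

\subsection{Acyclicity}\label{sec:acyclic}

\begin{theorem}
A subset $\mathcal{D}\subseteq\mathcal{C}$ is the set of characteristics of the fields over which some graph is acyclic if and only if one of the following holds.
\begin{enumerate}
\item The set $\mathcal{D}$ is finite and does not contain $0$.
\item The set $\mathcal{D}$ contains $0$, and its complement is computably enumerable.
\end{enumerate}
The same sets occur for digraphs.
\end{theorem}

\begin{proof}
For any digraph, the characteristics with non-zero reduced homology can be enumerated by computing all Betti numbers in turn. If some reduced Betti number is non-zero in characteristic $0$, then it is non-zero for all but finitely many primes. So one of the two conditions is necessary.

In case (2), apply Corollary~\ref{cor:list} to the pairs $(p,0)$ with $p\notin\mathcal{D}$. In case (1), let $m$ be the product of the members of $\mathcal{D}$. Over a one-letter alphabet, let $\cA$ impose $c=0$ in every length except $20$, and obtain $\cA_1=\cA_2$ by adding $mc=0$. The only non-zero term of this family is $F_{20}(R)=R/R[m]$. It vanishes on a field exactly when the characteristic lies in $\mathcal{D}$. Now apply Theorem~\ref{thm:main}.
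\end{proof}

\begin{theorem}
Let $R$ be a non-zero ring. No algorithm decides whether a given finite undirected graph is acyclic over $R$. No algorithm decides whether its path homology over $R$ vanishes in all sufficiently large dimensions.
\end{theorem}

\begin{proof}
Given a Turing machine, put $a(n)=0$ if it halts on the empty input within $n$ steps, and $a(n)=1$ otherwise. The graph of Theorem~\ref{thm:space} can be computed from the machine. It is acyclic if the machine never halts, and otherwise it has homology $R$ in every large dimension. Either algorithm would therefore solve the halting problem.
\end{proof}

\end{document}
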